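\documentclass[12pt,a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\Pow}{\mathcal P}
\newcommand{\heading}[1]{\bigskip\textbf{\large #1}\par\nopagebreak}

\begin{document}

\begin{center}
\textbf{\Large The Bourgain-Fremlin-Talagrand Dichotomy without an Inaccessible Cardinal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\small Abstract}
\end{center}

\begin{center}
{\small Horowitz and Todorcevic extended the dichotomy of Rosenthal and of Bourgain, Fremlin and Talagrand to arbitrary pointwise bounded sequences of functions in Solovay's model and in its extension by a generic selective ultrafilter. We prove that the consistency of $ZFC$ suffices: the dichotomy holds in the $L(\R)$ and the $L(\R)[\U]$ of every ccc extension of a model of $GCH$ that satisfies $MA_{\aleph_2}$. We then show that strengthening the dichotomy, either by the Fr\'echet property of the closure or by its version for selective coideals, raises the consistency strength to exactly an inaccessible cardinal.}
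\end{center}

\heading{Introduction}

This paper is concerned with the consistency strength of the following theorem once its definability assumptions are dropped.

\textbf{Theorem ([Ro], [BFT]):} Let $(f_n : n<\omega)$ be a pointwise bounded sequence of continuous real functions on a Polish space. Then either (a) or (b) holds.

a. The pointwise closure of some subsequence is homeomorphic to $\beta\omega$.

b. The pointwise closure of the sequence is a compact Fr\'echet space of Baire class one functions. In particular, every cluster point of the sequence is the limit of a subsequence.

For arbitrary domains the assertion about cluster points is false in $ZFC$, since every mad family yields a counterexample. Horowitz and Todorcevic ([HT]) showed that the dichotomy does extend to arbitrary functions in Solovay's model $L(\R)$, and in $L(\R)[\U]$ for a generic selective ultrafilter $\U$. These results assume an inaccessible cardinal.

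In the special case of mad families the large cardinal is known to be unnecessary. Mathias ([Ma]) obtained a model without mad families from a Mahlo cardinal, T\"ornquist ([To]) from an inaccessible, and Horowitz and Shelah ([HS1]) from $ZFC$. In [HS2] the last result was extended to ``somewhat mad'' families, whose members are pairwise almost disjoint or $\subseteq^*$-comparable. More recently, He, Luo and Zhang ([HLZ]) derived the nonexistence of mad families from the Ramsey property, a hypothesis that fails in $L(\R)[\U]$. We shall remove the inaccessible from the dichotomy itself.

Throughout the paper, $(f_n)$ is a pointwise bounded sequence of real functions on an arbitrary set $S$. For $y\subseteq\omega$, let $K_y$ be the closure of $\{f_n : n\in y\}$ in $\R^S$, and let $K=K_\omega$. An infinite $X\subseteq\omega$ is \emph{shattered} if there are rationals $u<v$ such that for every $Z\subseteq X$ there is $s\in S$ with
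\[
f_n(s)<u \text{ for all } n\in Z,\qquad f_n(s)>v \text{ for all } n\in X\setminus Z.
\]
In this case $K_X$ is homeomorphic to $\beta\omega$ (Observation B.1). We call $(f_n)$ \emph{tame} if no infinite set is shattered. Consider the following statements.

$BFT$: If $(f_n)$ is tame, then $K$ is compact and every cluster point of $(f_n)$ is the pointwise limit of a subsequence.

$FR$: If $(f_n)$ is tame, then $K$ is Fr\'echet, i.e.\ every point in the closure of a set $Z\subseteq K$ is the limit of a sequence from $Z$.

$SC$: If $(f_n)$ is tame and $\mathcal H$ is a selective coideal, then $(f_n : n\in y)$ converges pointwise for some $y\in\mathcal H$.

The last statement is the real-valued form of Theorems C and G of [HT].

\textbf{Main Theorem:} a. Suppose that $V\models 2^{\aleph_1}=\aleph_2$, and let $W$ be any ccc extension of $V$ satisfying $MA_{\aleph_2}$. Then $BFT$ holds in $L(\R)^W$, and in $L(\R)^W[\U]$ for a $\Pow(\omega)/fin$-generic $\U$. Hence $ZF+DC+BFT+$``there is a selective ultrafilter'' is equiconsistent with $ZFC$.

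b. Each of the theories $ZF+DC+FR$, $ZF+DC+BFT+FR$ and $ZF+DC+BFT+SC$ is equiconsistent with $ZFC+$``there is an inaccessible cardinal''.

Clause (a) is proved in Theorem D and Corollary E, and clause (b) in Corollary G. The upper bounds in (b) are essentially due to [HT], although we obtain them again along the way. The lower bounds show that neither $FR$ nor $SC$ can be added to (a).

The proof uses several earlier ideas. The use of $MA_{\aleph_1}$ in intermediate models as a substitute for countability, and the closure argument producing such models, come from [HS1]. The proof of Theorem A(c) is modelled on Woodin's characterization of Solovay models (see [BB]). The tree of conditions in Lemma B.2 is that of [HT]. There it is built by recursion from countably many dense sets, while here it has to be added by a ccc forcing. Our treatment of the generic ultrafilter follows the ideas of [DiTo] and of the balanced conditions of [LZ].

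We write $q\leq p$ when $q$ is the stronger condition. Mad families and pseudointersections are infinite. Ideals on $\omega$ are proper and contain the finite sets, and a coideal is the complement of an ideal. A coideal $\mathcal H$ is \emph{selective} if every decreasing sequence $(y_k : k<\omega)$ in $\mathcal H$ has a \emph{diagonalization} in $\mathcal H$, i.e.\ a set $y$ such that $y\setminus(k+1)\subseteq y_k$ for all $k\in y$. By $\beta X$ we mean the space of all ultrafilters on $X$, which need not be compact in the absence of choice.

\heading{Martin's axiom and small submodels}

In this section we shall isolate three properties of the Levy collapse and show that they also hold in ccc extensions satisfying enough of Martin's axiom. Until the last section, $V\subseteq W$ are models of $ZFC$ for which I or II holds.

I. $\lambda$ is an infinite cardinal with $\lambda^{\aleph_1}=\lambda$ in $V$, $W$ is a ccc extension of $V$, and $W\models MA_\lambda$.

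II. $\lambda=\omega$, $\kappa$ is inaccessible in $V$, and $W$ is a $Col(\omega,{<}\kappa)$-extension of $V$.

Let $N=L(\Pow(\lambda))$ as computed in $W$. Thus $L(\R)^W\subseteq N$, with equality in case II. Reals and countable sequences of reals are identified with subsets of $\omega$.

\textbf{Definition:} In case I, a poset is \emph{small} if it is ccc and has size at most $\lambda$, and \emph{admissible} if it is small and forces $MA_{\aleph_1}$. In case II, both words mean that the poset has size less than $\kappa$. For a poset taken from a model $M$, these notions are evaluated in $M$.

A model $M$ is \emph{good} if $M=V[g]$ for some $g\in W$ that is $V$-generic for a small poset of $V$, and in case I also $M\models MA_{\aleph_1}$. A set is \emph{definable over} $M$ if it is definable in $N$ from ordinals and a subset of $\lambda$ that belongs to $M$.

We shall use the following standard facts about a good model $M$ (see [Je], Chapters 15, 16 and 26). If $Q\in M$ is admissible and $g\in W$ is $M$-generic for $Q$, then $M[g]$ is good. Finite products of small posets of $M$ are small, in case I because $MA_{\aleph_1}$ makes the ccc productive. In $W$, the set $\Pow(\omega)\cap M$ has size at most $\lambda$. Finally, in $W$, any at most $\lambda$ subsets of $\omega$ whose finite intersections are infinite have a pseudointersection.

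\textbf{Theorem A:} a. Let $M$ be good or equal to $V$, and let $s\subseteq\lambda$ be in $W$. There are an admissible $Q\in M$ and an $M$-generic $g\subseteq Q$ in $W$ such that $s\in M[g]$. In case I, given $\mathcal D\subseteq\Pow(\omega)$ in $W$, we may also require that $\mathcal D\cap M[g]\in M[g]$.

b. If $M$ is good, $Q\in M$ is small and $q\in Q$, then $W$ contains an $M$-generic $g\subseteq Q$ with $q\in g$.

c. For every formula $\phi$ there is a formula $\phi^*$, with $\lambda$ or $\kappa$ as a parameter, such that for every good $M$ and every tuple $\bar x\in M$ of ordinals and subsets of $\lambda$,
\[
N\models\phi(\bar x)\iff M\models\phi^*(\bar x).
\]

\textbf{Proof:} In case II these are results of Solovay ([So]): $W$ is a $Col(\omega,{<}\kappa)$-extension of every good model, and $\phi^*$ says that this homogeneous forcing makes $\phi$ true in $L(\R)$.

Assume I, and let $M$ be good or equal to $V$. Counting nice names shows that $\lambda^{\aleph_1}=\lambda$ in $M$. By the intermediate model theorem, $W=M[G]$ where $G$ is $M$-generic for a complete Boolean algebra $\mathbb B$ that is ccc in $M$. Passing below a member of $G$, we may assume that $\mathbb B$ forces $MA_{\aleph_1}$.

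\textbf{Clause (a):} A \emph{problem} is a subset of $\omega_1$ coding a poset on a subset of $\omega_1$ together with an $\omega_1$-sequence of dense sets. A \emph{solution} is either an uncountable antichain or a filter meeting these dense sets. Both notions are absolute between models with the same $\omega_1$, and $MA_{\aleph_1}$ holds iff every problem has a solution.

Work in $M$, and regard functions from an ordinal $\gamma$ to $\mathbb B$ as names for subsets of $\gamma$. For each $\tau:\omega_1\to\mathbb B$, fix $\tau':\omega_1\to\mathbb B$ that is forced to be a solution of $\tau$ if $\tau$ is a problem. By the ccc, any $\lambda$ elements of $\mathbb B$ generate a complete subalgebra of size at most $\lambda$. Hence there is an increasing chain $(C_\xi : \xi<\omega_2)$ of complete subalgebras of size at most $\lambda$ such that:

1. $C_0$ includes the range of a name for $s$.

2. $C_{\xi+1}$ includes the range of $\tau'$ for every $\tau:\omega_1\to C_\xi$.

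3. $C_{\xi+1}$ contains $\|\sigma\in\dot{\mathcal D}\|$ for every $\sigma:\omega\to C_\xi$, where $\dot{\mathcal D}$ is a fixed name for $\mathcal D$.

The union $C$ of the chain has size at most $\lambda$, as $\aleph_2\leq\lambda$, and it is a complete subalgebra by the ccc. Every function from $\omega_1$ to $C$ maps into some $C_\xi$, so by (2), $C$ forces $MA_{\aleph_1}$. Let $Q=C\setminus\{0\}$ and $g=G\cap C$. Then $s\in M[g]$ by (1). By (3), $\mathcal D\cap M[g]$ is the set of all $\sigma[g]$ such that $\sigma:\omega\to C$ is in $M$ and $\|\sigma\in\dot{\mathcal D}\|\in g$, so it belongs to $M[g]$.

\textbf{Clause (b):} As $M\models MA_{\aleph_1}$, the product of $\mathbb B$ and $Q$ is ccc in $M$, so $Q$ is still ccc in $W$. In $M$ there are at most $\lambda^{\aleph_0}=\lambda$ maximal antichains of $Q$. By $MA_\lambda$, some filter in $W$ contains $q$ and meets all of them.

\textbf{Clause (c):} In $M$, let $\mathbb S$ be the finite support iteration of length $\omega$ whose every iterand is the lottery sum of all admissible posets on subsets of $\lambda$, as computed at that step. So each step chooses an admissible poset and forces with it. Let $\mathbb S_n$ be the iteration of the first $n$ steps. For a generic $H\subseteq\mathbb S$ with restrictions $H_n\subseteq\mathbb S_n$, let
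\[
P_H=\bigcup_{n<\omega}\bigl(\Pow(\lambda)\cap M[H_n]\bigr).
\]
Let $\phi^*(\bar x)$ say that every condition of $\mathbb S$ forces $L(P_{\dot H})\models\phi(\bar x)$. This formula does not depend on $M$.

\textbf{Claim A.1:} For every $p\in\mathbb S$, some generic extension of $W$ contains an $M$-generic $H\subseteq\mathbb S$ such that $p\in H$ and $P_H=\Pow(\lambda)^W$.

\textbf{Proof:} Call $h$ a \emph{stage} if $h\in W$ and $h$ is an $M$-generic filter on some $\mathbb S_n$. For such an $h$ the model $M[h]$ is good. If $t\in\mathbb S_k$, $k\geq n$ and $t\restriction n\in h$, then $k-n$ applications of clause (b) extend $h$ to a stage containing $t$. In particular, some stage contains $p$. If $O\in M$ is dense in $\mathbb S$, then $\{t\restriction n : t\in O\}$ is dense in $\mathbb S_n$, so every stage extends to one that meets $O$. By clause (a), for every $s\in\Pow(\lambda)^W$, every stage extends to a stage $h'$ with $s\in M[h']$.

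Pass to an extension of $W$ in which $\Pow(\lambda)^W$ and $\Pow(\mathbb S)^M$ are countable. There we can build an increasing sequence of stages that starts with one containing $p$, meets every dense set from $M$, and captures every member of $\Pow(\lambda)^W$. Its union $H$ is $M$-generic and $\Pow(\lambda)^W\subseteq P_H$. The other inclusion holds because each $H_n$ is in $W$. $\square$

For $H$ as in the claim, $L(P_H)=N$. So if $N\models\phi(\bar x)$, then no condition forces $L(P_{\dot H})\models\neg\phi(\bar x)$, and $M\models\phi^*(\bar x)$. Conversely, if $M\models\phi^*(\bar x)$, then any such $H$ shows that $N\models\phi(\bar x)$. This proves Theorem A. $\square$

Every member of $N$ is definable in $N$ from ordinals and a subset of $\lambda$. By Theorem A(a), any finitely many members of $N$ are therefore definable over a single good model, which may be taken to contain any given real.

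\heading{Tame sequences under Martin's axiom}

We shall now prove the dichotomy for sequences in $N$. The point is that a tame sequence converges along every ultrafilter of a suitable good model, although such an ultrafilter is only a filter base of size at most $\lambda$ in $W$.

\textbf{Theorem B:} Assume I and let $(f_n)\in N$. Then in $W$:

a. If $(f_n)$ is not tame, the closure of some subsequence is homeomorphic to $\beta\omega$.

b. If $(f_n)$ is tame, every cluster point of $(f_n)$ is the limit of a subsequence.

\textbf{Proof:} Clause (a) is a general fact.

\textbf{Observation B.1 ($ZF$):} If $X$ is shattered, then $K_X$ is homeomorphic to $\beta X$.

\textbf{Proof:} For $Z\subseteq X$, the closed sets $K_Z$ and $K_{X\setminus Z}$ partition $K_X$, so they are clopen in $K_X$. As $K_{Z\cup Z'}=K_Z\cup K_{Z'}$, the set $p_f=\{Z\subseteq X : f\in K_Z\}$ is an ultrafilter for each $f\in K_X$, and $f\mapsto p_f$ is continuous. Its inverse is the continuous map sending $p\in\beta X$ to the pointwise limit of $(f_n)$ along $p$. $\square$

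Associate with $(f_n)$ the set $A=\{(f_n(s) : n<\omega) : s\in S\}\subseteq\ell^\infty$. We say that a subset of $\ell^\infty$ is \emph{tame} if the sequence of coordinate functions on it is tame. Then $(f_n)$ is tame iff $A$ is, and $(f_n)$ converges pointwise along a filter base iff every $a\in A$ converges along it. Tameness is absolute between models with the same reals.

The first coordinate in the next lemma will only be needed when we add the ultrafilter.

\textbf{Lemma B.2:} Assume I or II. Let $M$ be good and let $R\subseteq[\omega]^\omega\times\ell^\infty$ be definable over $M$. Suppose that every section $R_m=\{a : (m,a)\in R\}$ is tame, and that $R_m\subseteq R_l$ whenever $l\subseteq m$ are infinite. Let $D,E\in M$ be nonprincipal ultrafilters on $\omega$ in the sense of $M$. If $(m,a)\in R$ and $m$ meets every member of $E$, then $a$ converges along $D$.

\textbf{Proof:} Suppose not. As $a$ is bounded, there are rationals $u<v$ such that every member of $D$ contains some $n$ with $a(n)<u$ and some $n'$ with $a(n')>v$. Let $\phi$ define $R$ in $N$, with the parameters from $M$ suppressed. By Theorem A(a) and A(c), there are an admissible $Q\in M$, names $\dot m,\dot a\in M$ and $q^*\in Q$ that forces over $M$:

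1. $\phi^*(\dot m,\dot a)$.

2. $\dot m$ meets every member of $E$.

3. Both $\{n : \dot a(n)<u\}$ and $\{n : \dot a(n)>v\}$ meet every member of $D$.

Work in $M$. For $q\leq q^*$ let
\begin{align*}
Y(q)&=\{n : \text{some } q'\leq q \text{ forces } n\in\dot m\},\\
X_0(q)&=\{n : \text{some } q'\leq q \text{ forces } \dot a(n)<u\},\\
X_1(q)&=\{n : \text{some } q'\leq q \text{ forces } \dot a(n)>v\}.
\end{align*}
Since $q$ forces $\dot m\subseteq Y(q)$, (2) shows that $\omega\setminus Y(q)\notin E$, so $Y(q)\in E$. In the same way, (3) gives $X_0(q),X_1(q)\in D$.

We define a poset $\mathbb T$. A condition of height $n$ consists of integers $k_0<\dots<k_{n-1}$ and $l_0<\dots<l_{n-1}$, and of conditions $q_t\leq q^*$ for $t\in 2^n$, such that for all $t\in 2^n$ and $i<n$:

i. $q_t\Vdash l_i\in\dot m$.

ii. $q_t\Vdash\dot a(k_i)<u$ if $t(i)=0$, and $q_t\Vdash\dot a(k_i)>v$ if $t(i)=1$.

A condition of height $n'\geq n$ extends this one if its two sequences of integers end-extend the given ones and $q'_t\leq q_{t\restriction n}$ for all $t\in 2^{n'}$.

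The poset $\mathbb T$ is small. The bound on its size is clear. For the ccc in case I, note that among uncountably many conditions, uncountably many have the same height $n$ and the same integers. Two of these are compatible in the ccc poset $Q^{2^n}$, and a common extension there gives a common extension in $\mathbb T$.

For every dense open $O\subseteq Q$, the conditions all of whose $q_t$ lie in $O$ are dense in $\mathbb T$. Moreover, every condition of height $n$ extends to one of height $n+1$. To see this, choose $l_n$ in $\bigcap_{t\in 2^n}Y(q_t)\in E$ above the previous $l_i$, and choose $q_t'\leq q_t$ forcing $l_n\in\dot m$. Then choose $k_n$ in $\bigcap_{t\in 2^n}(X_0(q_t')\cap X_1(q_t'))\in D$ above the previous $k_i$. Finally, choose $q_{t^\frown 0},q_{t^\frown 1}\leq q_t'$ forcing $\dot a(k_n)<u$ and $\dot a(k_n)>v$ respectively.

Now work in $W$. By Theorem A(b) there is an $M$-generic $\Gamma\subseteq\mathbb T$. It determines infinite sets $X=\{k_i : i<\omega\}$ and $l=\{l_i : i<\omega\}$. For each $x\in 2^\omega$ of $W$, let $g_x$ be the upward closure of the set of all $q_{x\restriction n}$ that occur in members of $\Gamma$. It is a filter because $\Gamma$ is directed. It contains $q^*$, and it is $M$-generic for $Q$ by the previous paragraph.

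As $Q$ is admissible, $M[g_x]$ is good. So (1) and Theorem A(c) give $(\dot m[g_x],\dot a[g_x])\in R$. By (i), $l\subseteq\dot m[g_x]$, hence $\dot a[g_x]\in R_l$. By (ii), the value of $\dot a[g_x]$ at $k_i$ is below $u$ if $x(i)=0$ and above $v$ if $x(i)=1$. As $x$ was arbitrary, $R_l$ is not tame, a contradiction. $\square$

We can now prove clause (b). Let $f\in W$ be a cluster point of $(f_n)$. Then $f$ is the limit of $(f_n)$ along a nonprincipal ultrafilter $\mathcal D$ of $W$. By Theorem A(a), there is a good $M$ such that $A$ is definable over $M$ and $D=\mathcal D\cap M$ belongs to $M$. Apply Lemma B.2 with $R=[\omega]^\omega\times A$, $E=D$ and $m=\omega$. It shows that $(f_n)$ converges pointwise along $D$, and the limit is $f$ because $D\subseteq\mathcal D$. As $|D|\leq\lambda$, $D$ has a pseudointersection $y$, and $(f_n : n\in y)$ converges to $f$. This proves Theorem B. $\square$

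\heading{Consequences of Theorem B}

\textbf{Corollary B.3:} Assume I. Then $BFT$ holds in $N$ and in $L(\R)^W$.

\textbf{Proof:} Let $(f_n)$ be a tame sequence in one of these models. By Theorem B, all its cluster points in $W$ are limits of subsequences, so they belong to that model. Hence $K$ is the same there as in $W$, where it is compact. $\square$

\textbf{Corollary B.4 ($ZF+DC+BFT$):} a. There are no mad families, and hence $\R$ is not well-orderable.

b. If a compact Hausdorff space contains no copy of $\beta\omega$, then every cluster point of a sequence in it is the limit of a subsequence.

\textbf{Proof:} a. We argue as in [HT]. Let $S$ be an infinite almost disjoint family, and let $f_n(s)$ be $1$ if $n\in s$ and $0$ otherwise. If $X$ were shattered, two distinct members of $S$ would almost contain $X$, so $(f_n)$ is tame. The zero function is a cluster point, as no finite union of members of $S$ is cofinite. The index set of a subsequence converging to zero is almost disjoint from every member of $S$.

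b. Let $S$ be the set of continuous maps from the space to $[0,1]$. By Urysohn's lemma, which holds under $DC$, evaluation embeds the space as a closed subset of $[0,1]^S$. By Observation B.1, every sequence in it is tame. $\square$

In particular, a ccc extension of a model of $GCH$ that satisfies $MA+2^{\aleph_0}>\aleph_2$ has no mad family and no well-ordering of the reals in its $L(\R)$. The assumption that the extension is ccc cannot be omitted, since $MA+2^{\aleph_0}=\aleph_3$ is consistent with a $\Delta^1_3$ well-ordering of the reals ([FFZ]).

\heading{Adding a generic selective ultrafilter}

In this section we assume I or II, and $\U$ is $\Pow(\omega)/fin$-generic over $W$. This forcing is $\lambda^+$-closed in $W$, so it adds no subsets of $\lambda$, and $\U$ is a selective ultrafilter. Both $N$ and $N[\U]$ satisfy $ZF+DC_\lambda$, by the argument that gives $DC$ in $L(\R)$: each is a definable image of $Ord\times\Pow(\lambda)$, and each contains all $\lambda$-sequences of subsets of $\lambda$ from the $ZFC$ model $W[\U]$.

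\textbf{Theorem C:} In $N[\U]$, let $(f_n)$ be tame and let $J$ be an ideal on $\omega$. There is a family $D\subseteq\Pow(\omega)\setminus J$, closed under finite intersections, along which $(f_n)$ converges pointwise. Moreover, $D\in N$ and $D$ has size at most $\lambda$ in $N$.

\textbf{Proof:} We regard infinite subsets of $\omega$ as conditions. Suppose that $m_0$ forces over $N$ that $\dot A$ is a tame subset of $\ell^\infty$ and that $\dot J$ is an ideal. It suffices to find $m^*\subseteq m_0$ and $D$ such that $m^*$ forces $D$ to be as required. For infinite $m\subseteq m_0$, let
\[
(m,a)\in R\iff m\Vdash a\in\dot A,\qquad (m,y)\in R'\iff m\Vdash y\in\dot J,
\]
and let all other sections of $R$ and $R'$ be empty. These relations belong to $N$, so they are definable over a good model $M$ containing $m_0$. If $l\subseteq m$ are infinite then $R_m\subseteq R_l$. Each $R_m$ is tame, because no reals are added and $m$ forces $R_m\subseteq\dot A$. In $M$, fix a nonprincipal ultrafilter $E$ containing $m_0$.

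Let $\psi$ define $R'$ in $N$. In $M$, let $J_0$ be the set of all $y\subseteq\omega$ for which there are an admissible $Q$, a condition $q\in Q$ and a $Q$-name $\dot m$ such that
\[
q\Vdash\text{``$\psi^*(\dot m,y)$ and $\dot m$ meets every member of $E$''}.
\]

\textbf{Claim C.1:} No finite union of members of $J_0$ is cofinite.

\textbf{Proof:} Let $y_1,\dots,y_r\in J_0$, as witnessed by $(Q_i,q_i,\dot m_i)$. The product of the $Q_i$ is small, so by Theorem A(b), $W$ contains an $M$-generic $g_1\times\dots\times g_r$ through $(q_1,\dots,q_r)$. Let $m_i=\dot m_i[g_i]$. Each $M[g_i]$ is good, so $(m_i,y_i)\in R'$ by Theorem A(c).

As in Lemma B.2, for each $q\leq q_i$, the set of $n$ that some extension of $q$ forces into $\dot m_i$ belongs to $E$. Any $r$ members of $E$ have infinite intersection, so by genericity $m=m_1\cap\dots\cap m_r$ is infinite. Now $m$ extends $m_0$ and forces $y_1\cup\dots\cup y_r\in\dot J$, so this union is not cofinite. $\square$

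By the claim, we can choose in $M$ a nonprincipal ultrafilter $D$ disjoint from $J_0$. In $W$ it has an enumeration of length $\lambda$, and this enumeration belongs to $N$. Let $m^*\subseteq m_0$ be a pseudointersection of $E$ in $W$.

Every infinite $m\subseteq m^*$ meets all members of $E$. If such an $m$ forces $a\in\dot A$, then $a$ converges along $D$ by Lemma B.2. If such an $m$ forces $y\in\dot J$ for some $y\in M$, then $y\in J_0$ by Theorem A(a) and A(c), so $y\notin D$. As no reals are added, $m^*$ forces that all members of $\dot A$ converge along $D$ and that $D\cap\dot J=\emptyset$. $\square$

\textbf{Theorem D:} In each of $N$ and $N[\U]$, the following hold for every tame $(f_n)$.

a. $K$ is compact.

b. Every cluster point $f$ of $(f_n)$ is the limit of a subsequence. Moreover, the coideal $\mathcal H_f=\{y : f$ is a cluster point of $(f_n : n\in y)\}$ is selective.

c. If $f$ is in the closure of $Z\subseteq K$, then it is in the closure of a subset of $Z$ of size at most $\lambda$.

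Clauses (a) and (b), and hence $BFT$, also hold in $L(\R)^W$ and $L(\R)^W[\U]$. In case II, these two models satisfy $FR$ and $SC$ as well.

\textbf{Proof:} Work in $N$ or in $N[\U]$. Theorem C applies in both, since its witness lies in $N$. We shall apply it to several ideals $J$. In each case $D$ is the resulting family and $f^*\in K$ is the limit of $(f_n)$ along $D$. As $K$ is regular, every neighbourhood of $f^*$ includes $K_d$ for some $d\in D$. In particular, $\bigcap_{d\in D}K_d=\{f^*\}$.

a. Suppose that an open cover of $K$ has no finite subcover. Let $J$ be the ideal of all $y$ such that $K_y$ is covered by finitely many of its members. Some member of the cover contains $f^*$, so it includes some $K_d$. Then $d\in D\cap J$, a contradiction.

b. Let $(y_k : k<\omega)$ be a decreasing sequence in $\mathcal H_f$, and let $J$ be the ideal of all $y$ such that $y\cap y_k\notin\mathcal H_f$ for some $k$. Then $d\cap y_k\in\mathcal H_f$ for all $d\in D$ and $k<\omega$. Thus $f\in K_d$ for all $d\in D$, and $f=f^*$. The sets $d\cap y_k$ form a family of size at most $\lambda$ in $W$ whose finite intersections are infinite, so they have a pseudointersection $y$. Thinning $y$ out, we may assume that it is a diagonalization of $(y_k)$. Now $(f_n : n\in y)$ converges to $f$, and so $y\in\mathcal H_f$. This proves selectivity, and the case $y_k=\omega$ gives the first assertion.

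c. We may assume that $f\notin Z$. Let $J$ be the ideal of all $y$ such that $f$ is not in the closure of $Z\cap K_y$. For every $d\in D$ we have $f\in K_d$ and $Z\cap K_d\neq\emptyset$, so again $f=f^*$. Using $DC_\lambda$, choose $z_d\in Z\cap K_d$. Then $f$ is in the closure of $\{z_d : d\in D\}$.

Clause (b) passes to inner models with the same reals. It implies that $K$ is the same in such a model, so (a) passes down too.

In case II we have $N=L(\R)^W$, and $D$ is countable. So there is a decreasing sequence $(d_k : k<\omega)$ in $D$ such that every member of $D$ includes some $d_k$. In the proof of (c), the sequence $(z_{d_k})$ then converges to $f$, which gives $FR$. For $SC$, take $J=\Pow(\omega)\setminus\mathcal H$. Then $(d_k)$ has a diagonalization $y\in\mathcal H$, and $(f_n : n\in y)$ converges to $f^*$. $\square$

\textbf{Corollary E:} If $ZFC$ is consistent, then so is $ZF+DC_{\aleph_2}+BFT+$``there is a selective ultrafilter''$+$``the closure of every tame sequence has tightness at most $\aleph_2$''.

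\textbf{Proof:} Let $V=L$ and $\lambda=\aleph_2$. By [ST], there is a ccc extension $W$ of $V$ satisfying $MA+2^{\aleph_0}=\aleph_3$. Then I holds, and $N[\U]$ is as required by Theorem D. $\square$

As $2^{\aleph_1}=\aleph_2$ implies $\aleph_2^{\aleph_1}=\aleph_2$, this completes the proof of clause (a) of the Main Theorem.

\heading{Where the inaccessible is needed}

It remains to decide whether $FR$ and $SC$, which we obtained only in case II, can be added to Corollary E. We shall show that neither can. Both proofs use an $\omega_1$-chain of subsets of $\omega$, and the space in the first one is the familiar compactification of $\omega$ from [FrRa].

\textbf{Theorem F ($ZF+DC$):} Each of the following implies that $\omega_1$ is inaccessible in $L$.

a. The closure of every tame sequence is countably tight.

b. $BFT$ and $SC$.

\textbf{Proof:} By $DC$, $\omega_1$ is regular. Suppose that it is not inaccessible in $L$. Then $\omega_1=\omega_1^{L[r]}$ for some real $r$. In $L[r]$ there are sets $t_\alpha\subseteq\omega$ $(\alpha<\omega_1)$ such that $t_\alpha\subseteq^* t_\beta$ and $t_\beta\setminus t_\alpha$ is infinite whenever $\alpha<\beta$. Let $S=\{t_\alpha : \alpha<\omega_1\}$, and let $f_n(t)$ be $1$ if $n\in t$ and $0$ otherwise. The traces of two members of $S$ on any set are $\subseteq^*$-comparable, so $(f_n)$ is tame.

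\textbf{Clause (a) fails:} The subsequence indexed by $t_{\alpha+1}\setminus t_\alpha$ converges to the characteristic function $h_\alpha$ of $\{t_\gamma : \gamma>\alpha\}$. The zero function is in the closure of $\{h_\alpha : \alpha<\omega_1\}$. It is not in the closure of a countable subset, because countably many $h_\alpha$ all take the value $1$ at some $t_\gamma$.

\textbf{Clause (b) fails:} We assume $BFT$ and refute $SC$.

\textbf{Claim F.1:} If $c_\alpha$ $(\alpha<\omega_1)$ are subsets of a countable set and their finite intersections are infinite, then they have a pseudointersection.

\textbf{Proof:} We may take the countable set to be $\omega$. Let $e_n(\alpha)$ be $1$ if $n\in c_\alpha$ and $0$ otherwise. The constant function $1$ is a cluster point of $(e_n)$. If some $X$ were shattered, then $\omega_1$ would map onto $\Pow(X)$, contradicting Corollary B.4(a). So by $BFT$ a subsequence converges to $1$, and its index set is a pseudointersection. $\square$

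Let $\mathcal H$ be the set of all $y\subseteq\omega$ such that for every $\alpha<\omega_1$ there is $\beta>\alpha$ for which $y\cap(t_\beta\setminus t_\alpha)$ is infinite. This is a coideal. If $y\in\mathcal H$, then $y\cap t_\beta$ is infinite for some $\beta$, and $y\setminus t_\beta$ is infinite as well. So $(f_n : n\in y)$ does not converge. It therefore suffices to prove the following.

\textbf{Claim F.2:} $\mathcal H$ is selective.

\textbf{Proof:} Let $(y_k : k<\omega)$ be a decreasing sequence in $\mathcal H$. As $\omega_1$ is regular, for every $\alpha$ there is a least $\beta>\alpha$ such that $b_\alpha=t_\beta\setminus t_\alpha$ has infinite intersection with every $y_k$. Let $\Sigma$ be the countable set of all nonempty finite $\sigma\subseteq\omega$ such that $\sigma\setminus(k+1)\subseteq y_k$ for every $k\in\sigma$. For $\alpha<\omega_1$ and $j<\omega$, let
\[
\Sigma_{\alpha,j}=\{\sigma\in\Sigma : \sigma\subseteq y_j\setminus(j+1) \text{ and } \sigma\cap b_\alpha\neq\emptyset\}.
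\]
Finite intersections of these sets are infinite. Indeed, given $\alpha_1,\dots,\alpha_n$ and $j$, choose an arbitrarily large $k_1>j$ in $b_{\alpha_1}\cap y_j$, and then successively $k_{i+1}>k_i$ in $b_{\alpha_{i+1}}\cap y_{k_i}$. The set $\{k_1,\dots,k_n\}$ belongs to $\Sigma_{\alpha_i,j'}$ for all $i$ and all $j'\leq j$.

By Claim F.1, the sets $\Sigma_{\alpha,j}$ have a pseudointersection $\Sigma'\subseteq\Sigma$. Choose $\sigma_0,\sigma_1,\dots$ in $\Sigma'$ such that $\sigma_{i+1}\subseteq y_j\setminus(j+1)$ for $j=\max\sigma_i$. Then $y=\bigcup_i\sigma_i$ is a diagonalization of $(y_k)$. For each $\alpha$, all but finitely many of the disjoint sets $\sigma_i$ meet $b_\alpha$. Hence every $y\cap b_\alpha$ is infinite and $y\in\mathcal H$. This proves the claim and the theorem. $\square$

\textbf{Corollary G:} The following theories are equiconsistent.

a. $ZFC+$``there is an inaccessible cardinal''.

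b. $ZF+DC+BFT+FR+SC+$``there is a selective ultrafilter''.

c. $ZF+DC+FR$.

d. $ZF+DC+BFT+SC$.

\textbf{Proof:} From (a), Theorem D in case II gives a model of (b), which includes (c) and (d). Fr\'echet spaces are countably tight, so by Theorem F, the $L$ of a model of (c) or (d) satisfies (a). $\square$

We leave three questions open. Corollary E gives tightness at most $\aleph_2$, and countable tightness requires an inaccessible. Is $BFT$ with tightness at most $\aleph_1$ consistent relative to $ZFC$? Does $SC$ require an inaccessible in the absence of $BFT$? Finally, is $ZF+DC+BFT$ consistent with the Boolean prime ideal theorem? For a recent model of that theorem and $DC$ without a Vitali set, see [Za].

\heading{References}

[BB] J. Bagaria and R. Bosch, Solovay models and forcing extensions, J. Symbolic Logic \textbf{69} (2004), 742--766.

[BFT] J. Bourgain, D. H. Fremlin and M. Talagrand, Pointwise compact sets of Baire-measurable functions, Amer. J. Math. \textbf{100} (1978), 845--886.

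[DiTo] C. A. Di Prisco and S. Todorcevic, Perfect-set properties in $L(\R)[U]$, Adv. Math. \textbf{139} (1998), 240--259.

[FFZ] V. Fischer, S. D. Friedman and L. Zdomskyy, Cardinal characteristics, projective wellorders and large continuum, Ann. Pure Appl. Logic \textbf{164} (2013), 763--770.

[FrRa] S. P. Franklin and M. Rajagopalan, Some examples in topology, Trans. Amer. Math. Soc. \textbf{155} (1971), 305--314.

[HLZ] J. He, J. Luo and S. Zhang, Ramsey property and pathological sets: almost disjointness, independence and other maximal objects, arXiv:2604.26570.

[HS1] H. Horowitz and S. Shelah, Can you take Toernquist's inaccessible away?, arXiv:1605.02419.

[HS2] H. Horowitz and S. Shelah, Mad families and non-meager filters, arXiv:1701.02806.

[HT] H. Horowitz and S. Todorcevic, Compact sets of Baire class one functions and maximal almost disjoint families, arXiv:1905.05898.

[Je] T. Jech, Set Theory, third millennium edition, Springer, 2003.

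[LZ] P. B. Larson and J. Zapletal, Geometric Set Theory, Mathematical Surveys and Monographs 248, Amer. Math. Soc., 2020.

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic \textbf{12} (1977), 59--111.

[Ro] H. P. Rosenthal, Point-wise compact subsets of the first Baire class, Amer. J. Math. \textbf{99} (1977), 362--378.

[So] R. M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, Ann. of Math. \textbf{92} (1970), 1--56.

[ST] R. M. Solovay and S. Tennenbaum, Iterated Cohen extensions and Souslin's problem, Ann. of Math. \textbf{94} (1971), 201--245.

[To] A. T\"ornquist, Definability and almost disjoint families, Adv. Math. \textbf{330} (2018), 61--73.

[Za] J. Zapletal, The Boolean prime ideal theorem and Vitali sets, arXiv:2609.17087.

\end{document}
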